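\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbf{A}}
\newcommand\LA{\mathcal{L}_{\mathbf{A}}}
\newcommand\W{\mathcal{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[$L^p$-estimates for magnetic waves: a short proof]{A short proof of the $L^p$-estimates for the 2D wave equation in a scaling-critical magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LA$ be a Schr\"odinger operator on $\R^2$ with a scaling-critical magnetic potential. We give an elementary proof of the theorem of Wang, Zhang, Zhang and Zheng that $(1+\LA)^{-\gamma/2}e^{it\sqrt{\LA}}$ is bounded on $L^p(\R^2)$ when $\gamma>|1/p-1/2|$. The proof also covers $p=1,\infty$, lowers the growth in time from $(1+t)^\gamma$ to $(1+t)^{|1/p-1/2|}$, and gives constants independent of $\A$. It rests on one change of variables, which shows that the $L^p$ norm of $F(\sqrt{\LA})$ is at most four times the $L^1$ norm of the convolution kernel of $F(\sqrt{-\Delta})$.
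\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Key Words:} Wave equation; $L^p$-estimates; Aharonov--Bohm potential; Transference; Poisson kernel.}
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns fixed-time $L^p$ bounds for the Cauchy problem
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u+\LA u=0,\quad (t,x)\in\R\times\R^2,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g.
\end{cases}
\end{equation}
The operator $\LA$ is the Friedrichs extension, from $C_c^\infty(\R^2\setminus\{0\})$, of
\begin{equation}\label{LA}
\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2,\qquad
\hat x=\frac{x}{|x|},\quad \A\in W^{1,\infty}(\mathbb S^1;\R^2),\quad \A(\hat x)\cdot\hat x=0.
\end{equation}
The model case is the Aharonov--Bohm potential $\A(\hat x)=\alpha(-\hat x_2,\hat x_1)$ with $\alpha\in\R$.

For $\A=0$, Miyachi \cite{M} and Peral \cite{P} showed that $(1-\Delta)^{-\gamma/2}e^{it\sqrt{-\Delta}}$, $t\ne0$, is bounded on $L^p(\R^2)$, $1<p<\infty$, exactly when $\gamma\ge|1/p-1/2|$. For $\LA$, the heat and sine kernels were computed by Fanelli, Zhang and Zheng \cite{FZZ}, the spectral measure by Gao, Yin, Zhang and Zheng \cite{GYZZ}, and the Bochner--Riesz kernels by Miao, Yan and Zhang \cite{MYZ}. Each of these kernels is the sum of a geometric term and a diffractive term. Building on this work, Wang, Zhang, Zhang and Zheng \cite[Theorem 1.1]{WZZZ} proved that
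\begin{equation}\label{known}
\big\|(1+\LA)^{-\frac\gamma2}e^{it\sqrt{\LA}}\big\|_{L^p\to L^p}\le C(p,\gamma)(1+t)^\gamma,\qquad t>0,
\end{equation}
for $1<p<\infty$ and $\gamma>|1/p-1/2|$.

Our purpose is to give a short proof of \eqref{known}. The argument yields a slightly stronger statement.

\begin{theorem}\label{main}
Let $1\le p\le\infty$ and $\gamma>|\frac1p-\frac12|$. There is a constant $C(p,\gamma)$, independent of $\A$, such that for every $t>0$ and $f\in L^p(\R^2)$,
\begin{equation}\label{est:main}
\big\|(1+\LA)^{-\frac\gamma2}e^{it\sqrt{\LA}}f\big\|_{L^p(\R^2)}\le C(p,\gamma)(1+t)^{|\frac1p-\frac12|}\|f\|_{L^p(\R^2)}.
\end{equation}
\end{theorem}

\begin{remark}
Since $|\frac1p-\frac12|<\gamma$, estimate \eqref{est:main} contains \eqref{known}. As in \cite{WZZZ}, the endpoint $\gamma=|\frac1p-\frac12|$ is not treated.
\end{remark}

The contribution of the initial velocity in \eqref{wave} is the subject of \cite[Theorem 1.2]{WZZZ}. We recover that result with an explicit constant.

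\begin{theorem}\label{sine}
For $1\le p\le\infty$, $t\in\R$ and $g\in L^p(\R^2)$,
\[
\Big\|\frac{\sin(t\sqrt{\LA})}{\sqrt{\LA}}g\Big\|_{L^p(\R^2)}\le4|t|\,\|g\|_{L^p(\R^2)}.
\]
\end{theorem}

Both theorems come from a comparison with the free Laplacian. Let $\W$ be the space of functions $F:[0,\infty)\to\mathbb C$ such that $F(|\xi|)$ is the Fourier transform of an integrable radial function on $\R^2$, that is,
\begin{equation}\label{def:W}
F(|\xi|)=\int_{\R^2}e^{-ix\cdot\xi}K_F(|x|)\,dx,\qquad
\|F\|_{\W}:=2\pi\int_0^\infty|K_F(\rho)|\,\rho\,d\rho<\infty.
\end{equation}

\begin{theorem}\label{transfer}
For every $F\in\W$ and $1\le p\le\infty$,
\[
\big\|F(\sqrt{\LA})\big\|_{L^p(\R^2)\to L^p(\R^2)}\le4\|F\|_{\W}.
\]
\end{theorem}

Here is the idea. The diffractive part of the kernel of $F(\sqrt{\LA})$ is a superposition of the values of $K_F$ at the distances
\[
\rho=(r_1^2+r_2^2+2r_1r_2\cosh s)^{1/2},\qquad r_1=|x|,\quad r_2=|y|,\quad s>0.
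\]
A pointwise bound requires integrating in $s$, and the outcome depends on the singularities of $K_F$. We integrate in $r_2$ first. Since $r_2\,dr_2\le\rho\,d\rho$, only the $L^1$ norm of $K_F$ appears. This bound also shows that the kernel formula need only be checked on a dense subspace of $\W$, and for Gaussians it is the known formula for the heat kernel. Theorem \ref{main} then follows from the explicit Poisson kernel of $\R^2$ and the Riesz--Thorin theorem.

Two other routes to \eqref{known} are available. The proof in \cite{WZZZ} computes the kernels of an analytic family of Bessel multipliers from Macdonald's triple integral and Legendre functions, and estimates them pointwise in several cases. It then uses Bessel asymptotics, a Mikhlin--H\"ormander theorem and imaginary powers for $\LA$, and Stein interpolation. None of these steps is needed here. The second route uses the boundedness of the Aharonov--Bohm wave operators on $L^p$, $1<p<\infty$; see D'Ancona, Gao and Zhang \cite[Corollary 1.4]{DGZ}. Together with the Miyachi--Peral theorem, it even gives the endpoint. It requires, however, $L^p$ bounds for Mellin multipliers built from quotients of Gamma functions, jointly in all angular modes. For nonzero flux the wave operators are unbounded on $L^1$ and $L^\infty$ \cite[Theorem 1.3]{DGZ}. The proof below uses neither singular integrals nor the Miyachi--Peral theorem, and all its kernel estimates are obtained by taking absolute values.

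Several ingredients are borrowed. The heat kernel computation in Proposition \ref{prop:heat} is that of \cite[Proposition 3.1]{FZZ}, and kernels of the form \eqref{def:GD} occur in \cite{GYZZ,MYZ}. For a partial inverse-square potential, Wang, Xu, Zhang and Zhang \cite{WXZZ} prove an $L^1$ wave estimate from a similar representation, by dyadic decomposition, integration by parts and changes of variables. Passing from a semigroup at complex times to a regularized group is the method of Boyadzhiev and deLaubenfels \cite{BdL}; see \cite{EK,K} for the wave equation and the Poisson semigroup. Our contribution is Theorem \ref{transfer}, of which we know no earlier statement, and the resulting short proof.

Section \ref{sec:pre} fixes the gauge and states the three classical facts about Bessel functions on which the proof relies. Theorems \ref{transfer}, \ref{main} and \ref{sine} are proved in Sections \ref{sec:transfer}, \ref{sec:main} and \ref{sec:sine}, respectively. The Appendix contains the computation with the Poisson kernel.

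\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The letter $C$ stands for an absolute constant unless parameters are displayed. For an operator $T$ on $L^2(\R^2)$, we let $\|T\|_{p\to p}$ be the best constant in its $L^p$ bound on $L^2\cap L^p$. When this is finite, $T$ is extended to $L^p$ by density if $p<\infty$ and by duality if $p=\infty$. By \eqref{def:W}, Young's inequality and scaling,
\begin{equation}\label{algebra}
\sup|F|\le\|F\|_\W,\qquad \|F_1F_2\|_\W\le\|F_1\|_\W\|F_2\|_\W,\qquad \|F(\varepsilon\,\cdot)\|_\W=\|F\|_\W
\end{equation}
for all $\varepsilon>0$. The variable of a function in $\W$ is always called $\lambda$.

\subsection{Functional calculus for $\LA$}
By transversality, $\A(\cos\theta,\sin\theta)=a(\theta)(-\sin\theta,\cos\theta)$ with $a$ real, Lipschitz and $2\pi$-periodic. The quadratic form of $\LA$ is
\[
\int_0^\infty\!\!\int_0^{2\pi}\Big(|\partial_rf|^2+r^{-2}|(i\partial_\theta+a(\theta))f|^2\Big)\,d\theta\,r\,dr.
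\]
Choose $\alpha\in[-\frac12,\frac12]$ congruent to $\frac1{2\pi}\int_0^{2\pi}a$ modulo $\Z$. Then $U(\theta)=\exp\big(i\int_0^\theta(a-\alpha)\big)$ is $2\pi$-periodic, and $(i\partial_\theta+a)Uf=U(i\partial_\theta+\alpha)f$. Multiplication by $U$ is an isometry of every $L^p$. It also preserves the Lipschitz functions with compact support in $\R^2\setminus\{0\}$, which are a core for the forms associated with both $a$ and $\alpha$. Hence we may assume from now on that
\[
a\equiv\alpha,\qquad |\alpha|\le\tfrac12.
\]
Put $\nu_k=|k+\alpha|$ for $k\in\Z$. On functions $g(r)e^{-ik\theta}$, the operator $\LA$ acts as $-\partial_r^2-r^{-1}\partial_r+\nu_k^2r^{-2}$. Below, $J_\nu$ and $I_\nu$ are the Bessel and modified Bessel functions of order $\nu\ge0$.

\medskip
\noindent\underline{\textbf{Fact I}} (separation of variables; see \cite{R,PR}). The Hankel transform $\mathcal H_\nu g(\lambda)=\int_0^\infty J_\nu(r\lambda)g(r)\,r\,dr$ is a unitary involution of $L^2(r\,dr)$, and for bounded Borel $F$,
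\[
F(\sqrt{\LA})\big(g\,e^{-ik\theta}\big)=\mathcal H_{\nu_k}\big(F\,\mathcal H_{\nu_k}g\big)\,e^{-ik\theta}.
\]

\noindent\underline{\textbf{Fact II}} (Weber's integral \cite[\S13.31]{W}). For $\tau,r_1,r_2>0$,
\begin{equation}\label{weber}
\int_0^\infty e^{-\tau\lambda^2}J_\nu(r_1\lambda)J_\nu(r_2\lambda)\,\lambda\,d\lambda
=\frac1{2\tau}e^{-\frac{r_1^2+r_2^2}{4\tau}}I_\nu\Big(\frac{r_1r_2}{2\tau}\Big).
\end{equation}

\noindent\underline{\textbf{Fact III}} (Schl\"afli's integral \cite[\S6.22]{W}). For $z>0$,
\begin{equation}\label{schlafli}
\pi I_\nu(z)=\int_0^\pi e^{z\cos\theta}\cos(\nu\theta)\,d\theta-\sin(\pi\nu)\int_0^\infty e^{-z\cosh s-\nu s}\,ds.
\end{equation}

\section{The proof of Theorem \ref{transfer}}\label{sec:transfer}

We attach an integral operator $T_F$ to each $F\in\W$, bound it, and then identify it with $F(\sqrt{\LA})$.

\subsection{The kernel and its integral estimate}
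Let $x,y$ have polar coordinates $(r_1,\theta_1)$, $(r_2,\theta_2)$, and let $\theta\in(-\pi,\pi]$ be congruent to $\theta_1-\theta_2$ modulo $2\pi$. For $s>0$ put
\[
\rho_s=(r_1^2+r_2^2+2r_1r_2\cosh s)^{1/2},\qquad
B(s,\theta)=\frac1\pi\sum_{k\in\Z}\sin(\pi\nu_k)e^{-\nu_ks}e^{-ik\theta}.
\]
For $F\in\W$, let $T_F$ be the integral operator with kernel $G_F-D_F$, where
\begin{equation}\label{def:GD}
G_F(x,y)=e^{i\alpha\theta}K_F(|x-y|),\qquad D_F(x,y)=\int_0^\infty K_F(\rho_s)B(s,\theta)\,ds.
\end{equation}

\begin{proposition}\label{prop:schur}
The integral defining $D_F$ converges absolutely for almost every $(x,y)$, and $\|T_F\|_{p\to p}\le4\|F\|_\W$ for $1\le p\le\infty$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{est:B}
\frac1{2\pi}\int_0^\infty\!\!\int_{-\pi}^\pi|B(s,\theta)|\,d\theta\,ds\le3.
\end{equation}
If $\alpha=0$, then $B=0$. Otherwise the $\nu_k$ are the numbers $n+|\alpha|$ and $n+1-|\alpha|$ with $n=0,1,2,\dots$. Thus $|\sin(\pi\nu_k)|\le\pi|\alpha|$ and
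\[
\sum_{k\in\Z}e^{-2\nu_ks}\le\frac{2e^{-2|\alpha|s}}{1-e^{-2s}}\le e^{-2|\alpha|s}\Big(2+\frac1s\Big).
\]
The Cauchy--Schwarz inequality and Parseval's identity give
\[
\frac1{2\pi}\int_{-\pi}^\pi|B(s,\theta)|\,d\theta\le|\alpha|e^{-|\alpha|s}\big(\sqrt2+s^{-1/2}\big).
\]
The integral of the right side over $s>0$ is $\sqrt2+\sqrt{\pi|\alpha|}<3$, which proves \eqref{est:B}.

Now fix $r_1$ and $s$. The map $r_2\mapsto\rho=\rho_s$ is an increasing diffeomorphism of $(0,\infty)$ onto $(r_1,\infty)$, and
\[
\rho\,d\rho=(r_2+r_1\cosh s)\,dr_2\ge r_2\,dr_2.
\]
Therefore
\begin{equation}\label{key}
\int_0^\infty|K_F(\rho_s)|\,r_2\,dr_2\le\int_{r_1}^\infty|K_F(\rho)|\,\rho\,d\rho\le\frac{\|F\|_\W}{2\pi}.
\end{equation}
For fixed $x$ we have $dy=r_2\,dr_2\,d\theta$. Tonelli's theorem, \eqref{key} and \eqref{est:B} yield
\[
\int_{\R^2}\int_0^\infty|K_F(\rho_s)B(s,\theta)|\,ds\,dy\le3\|F\|_\W.
\]
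Since $\int|G_F(x,y)|\,dy=\|F\|_\W$, we obtain $\int|G_F-D_F|\,dy\le4\|F\|_\W$. The integral in $x$ obeys the same bound, because $\rho_s$ is symmetric in $r_1$ and $r_2$. Schur's test completes the proof.
\end{proof}

\subsection{The case of Gaussians}

\begin{proposition}\label{prop:heat}
If $F(\lambda)=e^{-\tau\lambda^2}$ with $\tau>0$, then $T_F=F(\sqrt{\LA})$.
\end{proposition}

\begin{proof}
Both operators are bounded on $L^2$. It is therefore enough to compare them on $f(y)=g(r_2)e^{-ik\theta_2}$, where $k\in\Z$ and $g\in C_c^\infty(0,\infty)$. Since $e^{-ik\theta_2}=e^{-ik\theta_1}e^{ik\theta}$,
\[
T_Ff(x)=e^{-ik\theta_1}\int_0^\infty\Big(\int_{-\pi}^\pi(G_F-D_F)\,e^{ik\theta}\,d\theta\Big)g(r_2)\,r_2\,dr_2.
\]
Here $K_F(\rho)=(4\pi\tau)^{-1}e^{-\rho^2/(4\tau)}$ and $|x-y|^2=r_1^2+r_2^2-2r_1r_2\cos\theta$. Put $z=r_1r_2/(2\tau)$. By \eqref{est:B} we may exchange the integrals in $s$ and $\theta$, so the inner integral equals
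\[
\frac{e^{-\frac{r_1^2+r_2^2}{4\tau}}}{4\pi\tau}
\Big(\int_{-\pi}^\pi e^{z\cos\theta}e^{i(k+\alpha)\theta}\,d\theta-2\sin(\pi\nu_k)\int_0^\infty e^{-z\cosh s-\nu_ks}\,ds\Big).
\]
By \eqref{schlafli}, the expression in parentheses is $2\pi I_{\nu_k}(z)$. The inner integral is thus the right side of \eqref{weber} with $\nu=\nu_k$. Facts I and II now give $T_Ff=e^{-\tau\LA}f$.
\end{proof}

\subsection{The proof of Theorem \ref{transfer}}
Linear combinations of Gaussians are dense in $\W$. Indeed, write $K_F(\rho)=u\,h(u)$ with $u=e^{-\rho^2}$. Then $\|F\|_\W=\pi\int_0^1|h(u)|\,du$. The monomial $h(u)=u^{n-1}$, $n\ge1$, corresponds to $F(\lambda)=\frac\pi ne^{-\lambda^2/(4n)}$, and polynomials are dense in $L^1(0,1)$.

By Proposition \ref{prop:schur}, the spectral theorem and \eqref{algebra}, the linear maps $F\mapsto T_F$ and $F\mapsto F(\sqrt{\LA})$ are continuous from $\W$ to the bounded operators on $L^2$. They agree on Gaussians by Proposition \ref{prop:heat}. Hence $F(\sqrt{\LA})=T_F$ for all $F\in\W$, and the theorem follows from Proposition \ref{prop:schur}. \qed

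\section{The proof of Theorem \ref{main}}\label{sec:main}

Put $\sigma=|\frac1p-\frac12|$. We first estimate the half-wave group with a Gaussian cutoff in frequency.

\begin{proposition}\label{prop:cutoff}
For $1\le p\le\infty$ and $t,\varepsilon>0$,
\[
\big\|e^{-\varepsilon^2\LA}e^{it\sqrt{\LA}}\big\|_{p\to p}\le C(1+t/\varepsilon)^\sigma.
\]
\end{proposition}

\begin{proof}
Integrating the Euclidean Poisson kernel (Lemma \ref{lem:poisson}) gives
\begin{equation}\label{est:poisson}
\|e^{-(1-ib)\lambda}\|_\W\le C(1+b)^{1/2},\qquad b\ge0.
\end{equation}
Next, the function
\[
e^{\lambda-\lambda^2}=2e^{-\lambda^2}\cosh\lambda-e^{-\lambda^2}e^{-\lambda}
\]
belongs to $\W$. Indeed, $\cosh|\xi|$ is a power series in $|\xi|^2$ whose derivatives grow at most exponentially, so $e^{-|\xi|^2}\cosh|\xi|$ is a Schwartz function. The last term is a product of two elements of $\W$. Taking $b=t/\varepsilon$ and using \eqref{algebra} and \eqref{est:poisson}, we get
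\[
\|e^{-\varepsilon^2\lambda^2+it\lambda}\|_\W=\|e^{-\lambda^2+ib\lambda}\|_\W
\le\|e^{\lambda-\lambda^2}\|_\W\,\|e^{-(1-ib)\lambda}\|_\W\le C(1+t/\varepsilon)^{1/2}.
\]
By Theorem \ref{transfer}, this proves the proposition for $p=1$ and $p=\infty$. For $p=2$ the norm is at most $1$ by the spectral theorem. Riesz--Thorin interpolation, with weight $2\sigma$ on the endpoint $1$ or $\infty$, gives the other exponents.
\end{proof}

By the definition of the Gamma function,
\[
(1+\lambda^2)^{-\frac\gamma2}=\frac2{\Gamma(\gamma/2)}\int_0^\infty\varepsilon^{\gamma-1}e^{-\varepsilon^2}e^{-\varepsilon^2\lambda^2}\,d\varepsilon.
\]
Let $f\in L^2\cap L^p$ and $g\in L^2\cap L^{p'}$, where $p'$ is the conjugate exponent. The spectral theorem and Fubini's theorem give
\[
\big\langle(1+\LA)^{-\frac\gamma2}e^{it\sqrt{\LA}}f,g\big\rangle
=\frac2{\Gamma(\gamma/2)}\int_0^\infty\varepsilon^{\gamma-1}e^{-\varepsilon^2}\big\langle e^{-\varepsilon^2\LA}e^{it\sqrt{\LA}}f,g\big\rangle\,d\varepsilon.
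\]
We apply Proposition \ref{prop:cutoff} and the inequality $1+t/\varepsilon\le(1+t)(1+1/\varepsilon)$ to conclude that
\[
\big\|(1+\LA)^{-\frac\gamma2}e^{it\sqrt{\LA}}\big\|_{p\to p}
\le\frac{C(1+t)^\sigma}{\Gamma(\gamma/2)}\int_0^\infty\varepsilon^{\gamma-1}\Big(1+\frac1\varepsilon\Big)^\sigma e^{-\varepsilon^2}\,d\varepsilon.
\]
The last integral is finite because $\gamma>\sigma$. This proves Theorem \ref{main}. \qed

\section{The proof of Theorem \ref{sine}}\label{sec:sine}

We may assume $t>0$. For $F(\lambda)=\sin(t\lambda)/\lambda$, the function $K_F$ is the fundamental solution of the free wave equation in the plane. It equals $(2\pi)^{-1}(t^2-\rho^2)^{-1/2}$ for $\rho<t$ and vanishes for $\rho>t$. Hence
\[
\|F\|_\W=\int_0^t\frac{\rho\,d\rho}{\sqrt{t^2-\rho^2}}=t,
\]
and Theorem \ref{transfer} gives the claim. \qed

\appendix
\section{The Poisson kernel}

\begin{lemma}\label{lem:poisson}
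For $b\ge0$, the function $e^{-(1-ib)\lambda}$ belongs to $\W$ and satisfies \eqref{est:poisson}.
\end{lemma}

\begin{proof}
For $z>0$, the classical formula for the Poisson kernel of $\R^2$ reads
\[
e^{-z|\xi|}=\frac1{2\pi}\int_{\R^2}e^{-ix\cdot\xi}\frac{z}{(z^2+|x|^2)^{3/2}}\,dx.
\]
If $\operatorname{Re}z>0$, then $z^2+|x|^2\notin(-\infty,0]$. With the principal branch, the integrand is holomorphic in $z$ and is $O((1+|x|)^{-3})$ locally uniformly in $z$. So the formula holds throughout $\operatorname{Re}z>0$.

Take $z=1-ib$ and factor $z^2+\rho^2=(z-i\rho)(z+i\rho)$. For $\rho\ge0$,
\[
|z-i\rho|=\sqrt{1+(\rho+b)^2}\ge\max(\rho,|z|),\qquad |z+i\rho|=\sqrt{1+(\rho-b)^2}.
\]
In particular $|z-i\rho|^{3/2}\ge\rho|z|^{1/2}$, and therefore
\[
\|e^{-z\lambda}\|_\W=\int_0^\infty\frac{|z|\,\rho\,d\rho}{|z^2+\rho^2|^{3/2}}
\le|z|^{1/2}\int_\R\frac{d\rho}{(1+(\rho-b)^2)^{3/4}}\le C(1+b)^{1/2}.\qedhere
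\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdL} K. Boyadzhiev and R. deLaubenfels, \emph{Boundary values of holomorphic semigroups}, Proc. Amer. Math. Soc. 118 (1993), 113--118.

\bibitem{DGZ} P. D'Ancona, X. Gao and J. Zhang, \emph{$L^p$ bounds for wave operators with critical electromagnetic potentials}, arXiv:2609.07464.

\bibitem{EK} O. El-Mennaoui and V. Keyantuo, \emph{Trace theorems for holomorphic semigroups and the second order Cauchy problem}, Proc. Amer. Math. Soc. 124 (1996), 1445--1458.

\bibitem{FZZ} L. Fanelli, J. Zhang and J. Zheng, \emph{Dispersive estimates for 2D-wave equations with critical potentials}, Adv. Math. 400 (2022), 108333.

\bibitem{GYZZ} X. Gao, Z. Yin, J. Zhang and J. Zheng, \emph{Decay and Strichartz estimates in critical electromagnetic fields}, J. Funct. Anal. 282 (2022); arXiv:2003.03086.

\bibitem{K} C. Kriegler, \emph{Spectral multipliers for wave operators}, arXiv:1210.4261.

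\bibitem{MYZ} C. Miao, L. Yan and J. Zhang, \emph{Bochner--Riesz means for critical magnetic Schr\"odinger operators in $\R^2$}, arXiv:2405.02531.

\bibitem{M} A. Miyachi, \emph{On some estimates for the wave equation in $L^p$ and $H^p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 331--354.

\bibitem{PR} K. Pankrashkin and S. Richard, \emph{Spectral and scattering theory for the Aharonov--Bohm operators}, Rev. Math. Phys. 23 (2011), 53--81.

\bibitem{P} J. C. Peral, \emph{$L^p$ estimates for the wave equation}, J. Funct. Anal. 36 (1980), 114--145.

\bibitem{R} S. N. M. Ruijsenaars, \emph{The Aharonov--Bohm effect and scattering theory}, Ann. Physics 146 (1983), 1--34.

\bibitem{WXZZ} J. Wang, C. Xu, F. Zhang and J. Zhang, \emph{$L^p$-estimates for the wave equation with partial inverse-square potentials}, arXiv:2603.27111.

\bibitem{WZZZ} J. Wang, F. Zhang, J. Zhang and J. Zheng, \emph{$L^p$-estimates for the 2D wave equation in the scaling-critical magnetic field}, Forum Math., to appear; arXiv:2502.03151.

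\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
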